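\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{On $C^0$-limits of autonomous Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
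We study flows and torus actions that are uniform limits of smooth autonomous Hamiltonian ones, on closed symplectic manifolds of dimension at least four. On every manifold with an effective Hamiltonian action of a two-torus, for instance $\C P^n$, there are such flows with a dense orbit. These flows have no non-constant continuous first integral. On every manifold there is such a flow with a single fixed point. Every non-trivial Hamiltonian torus action is approximated by actions by Hamiltonian homeomorphisms that have no continuous moment map. As an application of the $C^0$-continuity of the spectral norm, we show that spectral norms and barcodes do not distinguish our flows from smooth ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of $C^0$-symplectic topology is to decide which features of Hamiltonian dynamics survive uniform limits. Floer-theoretic invariants often do. The spectral norm is $C^0$-continuous on symplectically aspherical manifolds by Buhovsky--Humili\`ere--Seyfaddini \cite{BHS21}, on complex projective spaces by Shelukhin \cite{Sh22}, and on negative monotone manifolds by Kawamoto \cite{Ka19}, who also gave a second proof for projective spaces. On the other hand, a Hamiltonian homeomorphism may have only one fixed point \cite{BHS18}.

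This paper considers the autonomous case, where the smooth theory rests on three elementary facts. The energy is conserved. A flow on a closed $2n$-manifold has at least $n+1$ stationary points, by Lusternik--Schnirelmann theory. A torus acting by Hamiltonian flows has a moment map. We prove that each of these facts is lost under uniform limits in every dimension $2n\geq4$.

\subsection{Set-up}
In what follows $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$. The Hamiltonian vector field of $H$ is given by $\omega(X_H,\cdot)=-dH$, and its flow is $\phi_H^t$. We call the flow \emph{autonomous} if $H$ does not depend on time. We write $\Ham(M,\omega)$ for the group of Hamiltonian diffeomorphisms, and $\T^k=\R^k/\Z^k$.

\subsection{$C^0$-topology}
Fix a Riemannian distance $d$ on $M$ and put $d_{C^0}(f,g)=\max_x d(f(x),g(x))$. A homeomorphism that is a uniform limit of Hamiltonian diffeomorphisms is a \emph{Hamiltonian homeomorphism}. These form the group $\overline{\Ham}(M,\omega)$.

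Let $G$ be $\R$ or a torus. We give the set of continuous actions $G\times M\to M$ the topology of uniform convergence on compact sets. The axioms of an action are closed conditions, so this space is completely metrizable. An action of $\R$ is called a \emph{flow}. A limit of actions by Hamiltonian diffeomorphisms is an action by Hamiltonian homeomorphisms.

\subsection{Main results}
Our first result concerns conservation of energy. Suppose that $R$ is an effective Hamiltonian action of $\T^2$ on $M$. Let $\mathcal A(R)$ be the closure of the set of flows
$$t\mapsto g\circ R_{t\alpha}\circ g^{-1},\qquad g\in\Ham(M,\omega),\ \alpha\in\R^2 .$$
Every flow in this set is smooth, autonomous and Hamiltonian, and its orbits lie in tori of dimension at most two.

\begin{theo}\label{transitive}
The flows having a dense orbit in $M$ form a dense $G_\delta$ subset of $\mathcal A(R)$. In particular, there is a limit of smooth autonomous Hamiltonian flows on $M$ whose only invariant continuous functions are the constants.
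\end{theo}

\begin{remark}
\begin{enumerate}
\item The theorem applies to $\C P^n$ for $n\geq2$, to all toric manifolds of dimension at least four, and to their products with arbitrary closed connected symplectic manifolds.
\item The proof uses the approximation by conjugation method of Anosov--Katok \cite{AK70}, in the Baire category form of Fathi--Herman \cite{FH77}. Le Roux--Seyfaddini \cite{LS22} applied this method to Hamiltonian diffeomorphisms of toric manifolds. In the usual scheme the conjugating maps commute with a subgroup of the torus. For flows this subgroup is a circle, so the maps preserve its Hamiltonian, and orbits cannot leave their energy levels. The new ingredient is Proposition \ref{sliding}, which produces maps that cross the levels and still commute with the circle up to an arbitrarily small error.
\item We prove only topological transitivity. We do not know whether these flows can be ergodic, or whether flows as in the theorem exist on manifolds without torus symmetry.
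\end{enumerate}
\end{remark}

The second result needs no symmetry.

\begin{theo}\label{one point}
On every $(M,\omega)$ there exist a smooth function $H$, Hamiltonian diffeomorphisms $h_k$ and a point $p$ such that the flows $h_k\circ\phi_H^t\circ h_k^{-1}$ converge to a flow $f^t$ with
$$\Fix(f^t)=\{p\}\qquad\text{for all } 0<|t|\leq1 .$$
On $M\setminus\{p\}$, the flow $f^t$ is the Hamiltonian flow of a smooth function without critical points.
\end{theo}

\begin{remark}
\begin{enumerate}
\item Buhovsky--Humili\`ere--Seyfaddini \cite{BHS18} constructed a single Hamiltonian homeomorphism with one fixed point. The hard part of their proof builds a non-smooth map with an invariant tree containing all fixed points. They then collapse the tree. We follow their collapsing argument, but we collapse a symplectic disc. Such a disc can be invariant under a smooth autonomous flow. This removes the hard step and gives a whole one-parameter group. Their map also lies in the smaller group of Oh--M\"uller \cite{OM07}; we make no such claim for $f^t$.
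\item Jiao--Yuan \cite{JY26} recently found smooth Hamiltonian diffeomorphisms with one fixed point on certain manifolds of dimension at least six. Such a map is never the time-one map of a smooth autonomous flow.
\item The statement is false on surfaces, by Matsumoto \cite{Ma00}.
\end{enumerate}
\end{remark}

We now turn to compact groups. A \emph{continuous moment map} of a torus action is a continuous map $\nu:M\to\mathfrak t^*$ such that, for every $\xi\in\mathfrak t$, the function $\langle\nu,\xi\rangle$ generates $t\mapsto\exp(t\xi)$ in the sense of Oh--M\"uller (see Section \ref{continuous}).

\begin{theo}\label{noether}
Let $R$ be a non-trivial Hamiltonian action of a torus on $M$. Every neighborhood of $R$ contains an action $\widetilde R$ such that:
\begin{enumerate}
\item $\widetilde R$ is a limit of conjugates of $R$ by Hamiltonian diffeomorphisms;
\item $\widetilde R$ is smooth and symplectic away from one fixed point;
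\item some one-parameter subgroup of $\widetilde R$ is not generated by any continuous Hamiltonian, even a time-dependent one.
\end{enumerate}
In particular, $\widetilde R$ has no continuous moment map.
\end{theo}

\begin{remark}
Theorem \ref{noether} includes the case of toric actions. It shows that continuous torus actions by Hamiltonian homeomorphisms need not be conjugate, by a symplectic homeomorphism, to smooth Hamiltonian actions. Indeed, such a conjugate has a continuous moment map.
\end{remark}

\subsection{Application: spectral norms and barcodes}
Let $\gamma$ be the spectral norm and $B$ the barcode up to shift. Both extend continuously to $\overline{\Ham}(M,\omega)$ when $M$ is symplectically aspherical, negative monotone, or $\C P^n$ \cite{BHS21,Ka19,Sh22}. We do not address their continuity on other manifolds.

\begin{corol}\label{spectral}
\begin{enumerate}
\item If $M$ is symplectically aspherical, negative monotone, or $\C P^n$, then the flow of Theorem \ref{one point} satisfies $\gamma(f^t)=\gamma(\phi_H^t)$ and $B(f^t)=B(\phi_H^t)$ for all $t$.
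\item Let $M=\C P^n$. For every $f\in\mathcal A(R)$ there is $\alpha\in\R^2$ such that $\gamma(f^t)=\gamma(R_{t\alpha})$ and $B(f^t)=B(R_{t\alpha})$ for all $t$.
\end{enumerate}
\end{corol}

Thus a flow on $\C P^n$ with a dense orbit can have, at all times, the barcode of a flow contained in a torus action. Likewise, a flow with one stationary point can have the barcode of a flow with at least $n+1$. This illustrates why the $C^0$-versions of the Arnold conjecture in \cite{BHS21,Ka19} count spectral invariants instead of fixed points.

\section{Preliminaries}

\subsection{Hamiltonian circle actions}
We recall some standard facts; see \cite{At82} and \cite[Chapter 5]{MS17}.

\begin{prop}\label{circle}
Let $\sigma_t=\phi_H^t$ be an effective Hamiltonian action of $S^1=\R/\Z$ on $M$. Let $M_0$ be the set of points with trivial stabilizer.
\begin{enumerate}
\item $H$ is a Morse--Bott function. Its level sets are connected, and each of its local extrema is a global one.
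\item $M\setminus M_0$ is a finite union of closed invariant symplectic submanifolds of codimension at least two.
\end{enumerate}
\end{prop}

We use two consequences. First, let $c$ be a regular value taken by $H$. The submanifolds in (2) are transverse to $H^{-1}(c)$, since $X_H$ is tangent to them and does not vanish on this level. Hence
$$Y_c:=(H^{-1}(c)\cap M_0)/S^1$$
is a connected symplectic manifold of dimension $2n-2$. Second, fix an invariant metric. The gradient flow of $H$ preserves $M_0$, and the points whose gradient line runs from the minimum to the maximum of $H$ form an open dense set.

\subsection{Continuous Hamiltonian flows}\label{continuous}
Following \cite{OM07}, a continuous function $G:[0,1]\times M\to\R$ \emph{generates} an isotopy $\phi^t$ if there are smooth Hamiltonians $G_k$ such that $G_k\to G$ and $\phi^t_{G_k}\to\phi^t$ uniformly. If $K$ is smooth and autonomous, then $(\phi_K^t)^{-1}\circ\phi^t$ is generated by $(G_t-K)\circ\phi_K^t$. We need the local uniqueness theorem of Buhovsky--Seyfaddini.

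\begin{theo}[\cite{BS13}]\label{uniqueness}
If $G$ generates an isotopy which is the identity on an open set $U$ at all times, then each $G_t$ is locally constant on $U$.
\end{theo}

\subsection{Periods of closed orbits}
By Yorke's theorem \cite{Yo69}, the non-constant closed orbits of a vector field on $\R^N$ with Lipschitz constant $L$ have period at least $2\pi/L$. Embedding $M$ in $\R^N$, we obtain the following.

\begin{prop}\label{yorke}
If $H$ is a smooth function on $M$, then $\Fix(\phi_H^t)=\Crit(H)$ for all sufficiently small $t\neq0$.
\end{prop}

\section{Proofs}

The theorems follow from two flexibility statements. A \emph{standard disc} is a subset of $M$ of the form
$$Z=\{|z_1|\leq a,\ z_2=\dots=z_n=0\},\qquad a>0,$$
in a Darboux chart.

\begin{prop}\label{collapse}
Let $Z$ be a standard disc and $U$ a neighborhood of $Z$. There are Hamiltonian diffeomorphisms $h_k$ supported in $U$ which converge uniformly to a map $h:M\to M$ such that $h(Z)$ is a point $p$ and $h$ restricts to a symplectomorphism $M\setminus Z\to M\setminus\{p\}$.
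\end{prop}

\begin{prop}\label{sliding}
Let $\sigma$, $H$ and $M_0$ be as in Proposition \ref{circle}. Let $\ell:[0,1]\to M_0$ be a smooth path such that $(H\circ\ell)'$ never vanishes, and let $U$ be a neighborhood of the annulus $S^1\cdot\ell([0,1])$. For every $\eps>0$ there is $h\in\Ham(M,\omega)$ supported in $U$ such that
\begin{enumerate}
\item $d(h(\ell(0)),\ell(1))<\eps$;
\item $d_{C^0}(h\circ\sigma_t\circ h^{-1},\sigma_t)<\eps$ for all $t$.
\end{enumerate}
\end{prop}

We first deduce the theorems. The propositions are proved in Section \ref{flex}.

\subsection{Proof of Theorem \ref{transitive}}

For non-empty open sets $U,V\subset M$, put
$$\mathcal O(U,V):=\{f\in\mathcal A(R): f^t(U)\cap V\neq\emptyset\text{ for some }t\in\R\}.$$
This set is open in $\mathcal A(R)$. By Baire's theorem in $M$, a flow in $\mathcal A(R)$ has a dense orbit if and only if it lies in $\mathcal O(U,V)$ for all $U,V$ in a countable basis. By Baire's theorem in $\mathcal A(R)$, it is therefore enough to prove that each $\mathcal O(U,V)$ is dense. We do this in four steps.

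\medskip
$\bullet$ Step 1: Reduction to a circle action.

Conjugation by $g\in\Ham(M,\omega)$ is a homeomorphism of $\mathcal A(R)$ which sends $\mathcal O(g^{-1}U,g^{-1}V)$ to $\mathcal O(U,V)$. Moreover, the real multiples of primitive integer vectors are dense in $\R^2$. So it suffices to show, for all $U$ and $V$, that the flow $R_{t\alpha}$ lies in the closure of $\mathcal O(U,V)$ when $\alpha=\lambda a$ with $a\in\Z^2$ primitive and $\lambda\in\R$.

The circle action $\sigma_t:=R_{ta}$ is effective. Let $H$ be its Hamiltonian, and fix $\eps>0$.

\medskip
$\bullet$ Step 2: Moving inside an energy level.

The torus acts freely on an open dense set, and $H$ has finitely many critical levels, each nowhere dense. So we can choose $x\in U$ with trivial stabilizer in $\T^2$ such that $c:=H(x)$ is a regular value. Choose $y\in V\cap M_0$ whose gradient line runs from the minimum to the maximum of $H$. This line meets $H^{-1}(c)$ in exactly one point $y'$, and $y'\in M_0$. After moving $x$ slightly in its level, we may assume that $x\notin S^1\cdot y'$. Finally, choose a point $x'$ in $\T^2\cdot x$ but not in $S^1\cdot x$.

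The classes $[x']$ and $[y']$ lie in the connected symplectic manifold $Y_c\setminus\{[x]\}$. Hence a compactly supported Hamiltonian isotopy of this manifold takes $[x']$ to $[y']$. Lift its Hamiltonian to $H^{-1}(c)$ and extend it to a $\sigma$-invariant Hamiltonian on $M$. The time-one map $h_1$ commutes with $\sigma$ and satisfies
$$h_1(S^1\cdot x)=S^1\cdot x,\qquad h_1(S^1\cdot x')=S^1\cdot y'.$$

\medskip
$\bullet$ Step 3: Moving across the energy levels.

If $y'=y$, put $h_2=\id$. Otherwise let $\ell$ be the gradient segment from $y'$ to $y$. It meets the level $c$ only at $y'$, so the annulus $S^1\cdot\ell([0,1])$ is disjoint from $S^1\cdot x$. Proposition \ref{sliding} gives $h_2\in\Ham(M,\omega)$, equal to the identity on $S^1\cdot x$, such that $h_2(y')\in V$ and $d_{C^0}(h_2\sigma_th_2^{-1},\sigma_t)<\eps$ for all $t$.

Put $h:=h_2\circ h_1$. Since $h_1$ commutes with $\sigma$,
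\begin{equation}\label{close}
d_{C^0}(h\circ R_{t\alpha}\circ h^{-1},R_{t\alpha})<\eps\qquad\text{for all }t\in\R .
\end{equation}
The torus $h(\T^2\cdot x)$ contains both $x\in U$ and $h_2(y')\in V$.

\medskip
$\bullet$ Step 4: Conclusion.

Let $\alpha'\in\R^2$ have rationally independent coordinates. The orbit of $x$ under the flow $h\circ R_{t\alpha'}\circ h^{-1}$ is dense in $h(\T^2\cdot x)$, so this flow belongs to $\mathcal O(U,V)$. Letting $\alpha'\to\alpha$, we see that $h\circ R_{t\alpha}\circ h^{-1}$ lies in the closure of $\mathcal O(U,V)$. As $\eps$ was arbitrary, \eqref{close} shows that $R_{t\alpha}$ does too. \qed

\subsection{Proofs of Theorems \ref{one point} and \ref{noether}}

The next lemma is the argument of \cite[Section 3.1]{BHS18}, stated for group actions.

\begin{lemma}\label{descent}
Let $Z$, $h_k$, $h$ and $p$ be as in Proposition \ref{collapse}. Let $R$ be a continuous action of $G=\R$ or of a torus $G$ which preserves $Z$. There is a unique continuous action $\widetilde R$ with $\widetilde R_g\circ h=h\circ R_g$ for all $g\in G$, and $h_kRh_k^{-1}\to\widetilde R$.
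\end{lemma}

\begin{proof}
The map $h$ is onto and its only non-trivial fiber is $Z$, which is invariant. So $\widetilde R$ is a well defined action. It is continuous because $\id\times h:G\times M\to G\times M$ is a closed surjection, hence a quotient map. For $y=h_k(x)$ we have
$$d\big(h_kR_gh_k^{-1}(y),\widetilde R_g(y)\big)\leq d\big(h_k(R_gx),h(R_gx)\big)+d\big(\widetilde R_g(h(x)),\widetilde R_g(h_k(x))\big).$$
Both terms tend to zero uniformly in $x\in M$ and in $g$ in a compact set.
\end{proof}

\begin{lemma}\label{invariant disc}
For every standard disc $Z$ there is a smooth function $H$ on $M$ such that $\Crit(H)\subset Z$ and $\phi_H^t(Z)=Z$ for all $t$.
\end{lemma}

\begin{proof}
Take a Morse function on $M$ and an embedded closed $2$-disc in one of its regular levels. By the disc theorem \cite{Pa60}, a diffeomorphism of $M$ takes $Z$ onto this disc. We thus obtain a Morse function which is constant on $Z$ and has no critical point there. Since $M\setminus\partial Z$ is connected, a diffeomorphism supported in $M\setminus\partial Z$ moves the finitely many critical points into $Z$. We obtain a Morse function $F$ which is constant on $\partial Z$ and satisfies $\Crit(F)\subset Z$.

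Next we flatten $F$ in the directions normal to $Z$. Write $z=(z_1,z')$ in the chart of $Z$. Let $m$ be a smooth function which vanishes on $(-\infty,a^2]$ and is strictly increasing on $[a^2,\infty)$. Let $\kappa$ be a smooth non-decreasing function on $[0,\infty)$ with $\kappa(0)=0$, $\kappa(s)>0$ for $s>0$, and $\kappa(s)=1$ for $s\geq s_0$. Put
$$\rho(z_1,z'):=(z_1,\lambda z'),\qquad\lambda:=\kappa\big(|z'|^2+m(|z_1|^2)\big).$$
If $s_0$ is small, $\rho$ extends by the identity to a smooth map $M\to M$. The function $\lambda$ vanishes exactly on $Z$. Off $Z$ the Jacobian of $\rho$ is $\lambda^{2n-3}(\lambda+2|z'|^2\kappa')>0$, and $\rho(M\setminus Z)\subset M\setminus Z$. Therefore $H:=F\circ\rho$ has no critical point outside $Z$.

Along $Z$, the differential of $\rho$ is the projection onto the $z_1$-line. Hence $dH$ vanishes there on the $z'$-directions, and $X_H|_Z$ is the Hamiltonian vector field of $F|_Z$ on the surface $Z$. This field is tangent to $\partial Z$ because $F$ is constant on $\partial Z$. So $Z$ is invariant.
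\end{proof}

\begin{proof}[Proof of Theorem \ref{one point}]
Take $Z$ and $H$ as in Lemma \ref{invariant disc}. Multiply $H$ by a small positive constant so that, by Proposition \ref{yorke}, $\Fix(\phi_H^t)=\Crit(H)\subset Z$ for $0<|t|\leq1$. Apply Proposition \ref{collapse} and Lemma \ref{descent} to the flow $\phi_H^t$, and call the resulting flow $f^t$. It fixes $p$. On $M\setminus\{p\}$ it is conjugate, by the symplectomorphism $h$, to the restriction of $\phi_H^t$ to $M\setminus Z$. So it has no fixed point there for $0<|t|\leq 1$, and it is generated there by $H\circ h^{-1}$, which has no critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noether}]
Let $\mu$ be a moment map of $R$. The action has a fixed point, and it is linear and diagonal in a Darboux chart centered there. Since $R$ is non-trivial and $M$ is connected, some weight is non-zero, say the first. A small standard disc $Z$ in this chart is then invariant, and some component $H=\langle\mu,\xi\rangle$ is not constant on $Z$.

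Proposition \ref{collapse} and Lemma \ref{descent} give an action $\widetilde R$ satisfying (1) and (2). If $Z$ and $U$ have small diameter, all the $h_k$ are uniformly close to the identity, so $\widetilde R$ is as close to $R$ as we wish.

On $M\setminus\{p\}$ the flow $f^t:=\widetilde R_{\exp(t\xi)}$ is generated by the smooth function $\widetilde H:=H\circ h^{-1}$. Each point $q\in Z$ is a limit of points $q_j\notin Z$, and then $h(q_j)\to p$ while $\widetilde H(h(q_j))\to H(q)$. Since $H|_Z$ is not constant, $\widetilde H$ has no limit at $p$.

Suppose that a continuous Hamiltonian $G$ generates $(f^t)_{t\in[0,1]}$. Given $x\neq p$, choose a smooth function $K$ on $M$ equal to $\widetilde H$ near $x$. For $t$ in a short interval $[0,\tau]$, the isotopy $(\phi_K^t)^{-1}\circ f^t$ is the identity on a fixed neighborhood of $x$. By Theorem \ref{uniqueness}, applied after rescaling time, $G_0-K$ is constant near $x$. Hence $G_0-\widetilde H$ is locally constant on the connected set $M\setminus\{p\}$, and so it is constant. Then $\widetilde H$ has a limit at $p$, a contradiction. This proves (3).
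\end{proof}

\subsection{Proofs of Propositions \ref{collapse} and \ref{sliding}}\label{flex}

Let $\Sigma$ be the plane or the cylinder $\R/\Z\times\R$, with coordinates $u=(x,y)$, the form $dx\wedge dy$ and the flat distance. We work in the product $\Sigma\times\C^{n-1}$. Let $\pi$ be the projection onto $\Sigma$, and let $B(r)\subset\C^{n-1}$ be the open ball of radius $r$. Rectangles are open, embedded in $\Sigma$, and have sides parallel to the axes.

\begin{definition}
A diffeomorphism $S$ of $\Sigma$ is \emph{elementary} if
$$S(x,y)=(x,\,y-b(x,y)^2)\qquad\text{or}\qquad S(x,y)=(x-b(x,y)^2,\,y),$$
where $b$ is a smooth function with compact support in a given finite union of disjoint rectangles. We call these the rectangles of $S$. Each of them is preserved by $S$.
\end{definition}

An elementary map does not preserve area in general. The next lemma stores the lost or gained area in a fast spiral in the normal direction. This is a form of Nash's twist \cite{Na54}. In $C^0$-symplectic topology, normal spirals and successive modifications in ever thinner neighborhoods were used by Buhovsky--Opshtein \cite{BO16} to contract a disc by a symplectic homeomorphism in dimension at least six. They also showed that this contraction is impossible in dimension four. There is no conflict with what follows, because we never ask our maps to converge to a homeomorphism.

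\begin{lemma}\label{spiral}
Let $S$ be elementary, let $Q$ be the union of its rectangles, and let $r>0$. There is a Hamiltonian diffeomorphism $k$, generated by a Hamiltonian with compact support in $Q\times B(r)$, such that $\pi(k(u,0))=S(u)$ for all $u\in\Sigma$.
\end{lemma}

\begin{proof}
We can treat each rectangle separately, so assume that $Q$ is a single rectangle in the plane. Using the symplectic rotation $(x,y)\mapsto(-y,x)$ if necessary, assume that $S(x,y)=(x,y-b^2)$. Since $S$ is a compactly supported diffeomorphism, $\partial_y(y-b^2)>0$. So for $s\in[0,1]$ the map $S_s(x,y):=(x,y-s^2b^2)$ is a diffeomorphism preserving $Q$. Put
$$e_s(u):=(S_s(u),w_s(u)),\qquad w_s:=\Big(s\sqrt{2/N}\;b\;e^{-iNx},0,\dots,0\Big),$$
with $N$ so large that $|w_s|<r/2$. Each $e_s$ is an embedding, and
$$e_s^*\omega=\big(dx\wedge dy-s^2\,dx\wedge d(b^2)\big)+d\big(s^2b^2/N\big)\wedge d(-Nx)=dx\wedge dy .$$

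It remains to extend this isotopy. Let $\xi_s=\partial_se_s$. The $1$-form $v\mapsto\omega(\xi_s,de_s(v))$ on the plane is closed, because $e_s^*\omega$ does not depend on $s$. It has compact support in $Q$, so it equals $-da_s$ for a unique function $a_s$ with compact support in $Q$. Let $\chi$ be a cut-off function supported in $B(r)$ and equal to $1$ on $B(r/2)$. Define
$$K_s(S_s(u),z):=\chi(z)\Big(a_s(u)-\omega\big(\xi_s(u),(0,z-w_s(u))\big)\Big).$$
This Hamiltonian has compact support in $Q\times B(r)$. At the point $e_s(u)$, the covectors $dK_s$ and $-\omega(\xi_s,\cdot)$ agree on the tangent plane of the image of $e_s$ and on $0\times\C^{n-1}$. These subspaces span the tangent space, so $X_{K_s}(e_s(u))=\xi_s(u)$. The time-one map $k$ of $K$ therefore satisfies $k(u,0)=e_1(u)$.
\end{proof}

We now compose many such maps, each supported much closer to $\Sigma\times0$ than the previous one. The point of the next lemma is that the error in (2) does not grow with the number of maps.

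\begin{lemma}\label{nested}
Let $S_1,\dots,S_m$ be elementary maps whose rectangles have diameter at most $\delta$, and let $Q$ be the union of all these rectangles. Put $G_0=\id$ and $G_i=S_1\circ\dots\circ S_i$. For all $r,\eta>0$ there is a Hamiltonian diffeomorphism $h$, generated by a Hamiltonian with compact support in $Q\times B(r)$, with the following properties.
\begin{enumerate}
\item $|\pi(h(u,0))-G_m(u)|<\eta$ for all $u$.
\item For each $z$ there is an index $i\in\{0,\dots,m-1\}$, depending only on $|z|$, such that for every $u$ there is $u'$ with
$$|u'-u|\leq\delta\qquad\text{and}\qquad|\pi(h(u,z))-G_i(u')|<\eta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We construct radii $r=r_1>r_2>\dots>r_{m+1}>0$ and maps $k_1,\dots,k_m$ such that $g_i:=k_1\circ\dots\circ k_i$, with $g_0=\id$, satisfies
\begin{equation}\label{induction}
|\pi(g_i(u,z))-G_i(u)|<\eta\qquad\text{for all }u\in\Sigma,\ |z|<r_{i+1}.
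\end{equation}
This holds for $i=0$. Assume it for some $i<m$. Let $k_{i+1}$ be given by Lemma \ref{spiral} for the map $S_{i+1}$ and the radius $r_{i+1}$. Then $k_{i+1}(u,0)=(S_{i+1}(u),z')$ with $|z'|<r_{i+1}$. So \eqref{induction} gives
$$|\pi(g_{i+1}(u,0))-G_{i+1}(u)|<\eta\qquad\text{for all }u .$$
The function $|\pi(g_{i+1}(u,z))-G_{i+1}(u)|$ is continuous and vanishes for $u$ outside a compact set. Hence it stays below $\eta$ for $|z|<r_{i+2}$, if $r_{i+2}$ is small enough. This completes the induction.

Put $h:=g_m$. Property (1) is \eqref{induction} for $i=m$. If $|z|\geq r$, then $h(u,z)=(u,z)$ and (2) holds with $i=0$. Otherwise let $i\leq m-1$ be the largest index with $|z|<r_{i+1}$. The maps $k_j$ with $j>i+1$ fix $(u,z)$, so $h(u,z)=g_i(u',z')$, where $(u',z'):=k_{i+1}(u,z)$. We have $|z'|<r_{i+1}$, and either $u'=u$ or both points lie in one rectangle of $S_{i+1}$. Now (2) follows from \eqref{induction}.
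\end{proof}

\begin{proof}[Proof of Proposition \ref{collapse}]\

$\bullet$ Step 1: For every neighborhood $U'$ of $Z$ and every $\eps>0$, there is a Hamiltonian diffeomorphism $\psi$ supported in $U'$ with $\diam\,\psi(Z)<\eps$.

An open disc is symplectomorphic to a rectangle of the same area. So $U'$ contains a symplectically embedded neighborhood of the closure of $Q\times B(r_0)$, where $Q=(0,l_1)\times(0,l_2)$ and $Z$ is a compact subset of $Q\times0$.

Fix a small $\tau>0$. Choose a compact set $[x_1,x_2]\times[y_1,y_2]\subset Q$ containing $Z$, with $y_1<\tau$. Choose a $C^1$-small function $b$ with compact support in $Q$ which is positive on this set. Then $S(x,y)=(x,y-b^2)$ is elementary, and some iterate $S^N$ maps $Z$ into $(0,l_1)\times(0,\tau)$. In the same way, an iterate $(S')^{N'}$ of an elementary map of the second kind sends the compact set $S^N(Z)$ into $(0,\tau)\times(0,\tau)$.

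Apply Lemma \ref{nested} with $G_m=(S')^{N'}\circ S^N$, with $\eta=\tau$ and with $r=\min(\tau,r_0)$. The resulting map $\psi$ sends $Z$ into $(0,2\tau)^2\times B(\tau)$. For small $\tau$, the image has diameter less than $\eps$ in $M$.

\medskip
$\bullet$ Step 2: Passing to the limit.

This is Bing's shrinking procedure \cite{Bi52}, as used in \cite{BHS18}. Put $h_0=\id$, and let $U_0\subset U$ be an open neighborhood of $Z$. Suppose that $h_k$ and $U_k$ are defined. By Step 1 and the uniform continuity of $h_k$, there is a Hamiltonian diffeomorphism $\psi_k$ supported in $U_k$ such that $h_{k+1}:=h_k\circ\psi_k$ satisfies $\diam\,h_{k+1}(Z)<2^{-k-1}$. Choose an open neighborhood $U_{k+1}$ of $Z$, within distance $2^{-k}$ of $Z$, such that
$$\overline{U_{k+1}}\subset U_k,\qquad\diam\,h_{k+1}(U_{k+1})<2^{-k-1}.$$

Put $V_k:=h_k(U_k)$. For $j\geq k\geq1$ we have $h_j=h_k$ outside $U_k$ and $h_j(U_k)=V_k$. Thus $d_{C^0}(h_j,h_k)<2^{-k}$, and the sequence converges uniformly to a map $h$. Since $\overline{V_{k+1}}\subset V_k$ and $\diam\,V_k\to0$, the sets $V_k$ intersect in one point $p$, and $h(Z)=\{p\}$. On $M\setminus U_k$ the map $h$ equals $h_k$ and has image $M\setminus V_k$. The interiors of these sets exhaust $M\setminus Z$ and $M\setminus\{p\}$ respectively. So $h:M\setminus Z\to M\setminus\{p\}$ is a symplectomorphism.
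\end{proof}

\begin{proof}[Proof of Proposition \ref{sliding}]\

$\bullet$ Step 1: The local model.

Extend $\ell$ slightly and parametrize it by $y=-H$. The map $(x,y)\mapsto\sigma_x(\ell(y))$ is an embedding of an annulus, and it pulls $\omega$ back to $dx\wedge dy$. The circle acts freely on this annulus with an interval as quotient, so its symplectic normal bundle is equivariantly trivial. By the equivariant symplectic neighborhood theorem, $U$ contains a neighborhood of the closure of
$$W=\R/\Z\times I\times B(r_0),\qquad\text{with }\ \sigma_t(x,y,z)=(x+t,y,z).$$
Here $I$ is a bounded open interval, and the original endpoints of $\ell$ are $(0,y_0,0)$ and $(0,y_1,0)$ with $y_0,y_1\in I$. The change of coordinates $(x,y)\mapsto(-x,-y)$ is symplectic and only reverses $t$, so we may assume that $y_1<y_0$.

It suffices to find, for all $\eps'>0$ and $0<r<r_0$, a Hamiltonian diffeomorphism $h$ with compact support in $\R/\Z\times I\times B(r)$ such that
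\begin{equation}\label{goal}
|\pi(h(0,y_0,0))-(0,y_1)|<\eps',\qquad|\pi(h(\sigma_tw))-\pi(\sigma_t(h(w)))|<\eps'
\end{equation}
for all $t$ and all $w\in W$. Indeed, if $w$ lies in the invariant tube $\R/\Z\times I\times B(r)$, the $z$-coordinates of $h(\sigma_tw)$ and $\sigma_t(h(w))$ differ by less than $2r$. If $w$ lies outside this tube, the two points coincide. So (1) and (2) follow once $\eps'$ and $r$ are small.

\medskip
$\bullet$ Step 2: Writing a slow drift as a product of elementary maps.

Choose a smooth function $\beta$ with compact support in $I$ which is positive on $[y_1,y_0]$. Put
$$m_0:=\min_{[y_1,y_0]}\beta^2,\qquad C:=\max|(\beta^2)'|,\qquad L:=\exp\Big(C\Big(1+\frac{y_0-y_1}{m_0}\Big)\Big).$$
Fix $\delta>0$ with $8L\delta<\eps'/2$. Choose smooth functions $\chi_1,\dots,\chi_4$ on the cylinder with $\sum\chi_c^2=1$ on $\R/\Z\times\operatorname{supp}\beta$, such that each $\chi_c$ has compact support in a finite union of disjoint rectangles of diameter at most $\delta$ in $\R/\Z\times I$. They are obtained by multiplying two-colored partitions of unity in $x$ and in $y$.

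For small $s\in(0,1]$, the maps
$$T_c(x,y):=\Big(x,\ y-s\,\beta(y)^2\sum_{c'\leq c}\chi_{c'}(x,y)^2\Big),\qquad c=0,\dots,4,$$
are diffeomorphisms. We have $T_0=\id$, and $T:=T_4$ is the map $(x,y)\mapsto(x,y-s\beta(y)^2)$, which commutes with translations in $x$. Furthermore
$$S^{(c)}:=T_c\circ T_{c-1}^{-1}:(x,y)\mapsto(x,y-b_c^2),\qquad b_c:=\sqrt s\,(\beta\chi_c)\circ T_{c-1}^{-1}.$$
If $s$ is small, $b_c$ is supported in the rectangles of $\chi_c$. Then each $S^{(c)}$ is elementary and moves points by at most $\delta$, and
$$T=S^{(4)}\circ S^{(3)}\circ S^{(2)}\circ S^{(1)}.$$
We also take $s$ so small that $s\max\beta^2<\eps'/2$.

Let $N$ be the least integer such that $T^N(0,y_0)$ has second coordinate at most $y_1$. Then
\begin{equation}\label{arrive}
|T^N(0,y_0)-(0,y_1)|<\eps'/2 .
\end{equation}
Each of the first $N$ steps lowers the second coordinate by at least $sm_0$, so $Ns\leq1+(y_0-y_1)/m_0$. Hence $T^j$ is Lipschitz with constant $(1+sC)^j\leq L$ for all $0\leq j\leq N$.

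\medskip
$\bullet$ Step 3: Conclusion.

Apply Lemma \ref{nested}, with $\eta=\eps'/4$, to the sequence $S^{(4)},S^{(3)},S^{(2)},S^{(1)}$ repeated $N$ times. Then $G_{4N}=T^N$. The first inequality in \eqref{goal} follows from \eqref{arrive} and part (1) of the lemma.

For the second, fix $z$ and let $i=4j+l$, with $0\leq l\leq3$, be the index given by part (2). The map $G_i$ is $T^j$ composed with $l$ maps, each of which moves points by at most $\delta$. So $|G_i(u')-T^j(u)|\leq4L\delta$ whenever $|u'-u|\leq\delta$, and therefore
$$|\pi(h(u,z))-T^j(u)|<\eta+4L\delta\qquad\text{for all }u .$$
The integer $j$ does not depend on $u$, and $T^j$ commutes with translations in $x$. Applying this estimate to $w=(u,z)$ and to $\sigma_tw$, we obtain
$$|\pi(h(\sigma_tw))-\pi(\sigma_t(h(w)))|<2\eta+8L\delta<\eps' .$$
This proves \eqref{goal}.
\end{proof}

\section{Proofs of applications}

We use three properties of $\gamma$ and $B$ on the manifolds in Corollary \ref{spectral}. They are $C^0$-continuous on $\overline{\Ham}(M,\omega)$ \cite{BHS21,Ka19,Sh22}. They are invariant under conjugation by Hamiltonian diffeomorphisms. Finally, $\gamma(\phi)>0$ for every Hamiltonian diffeomorphism $\phi\neq\id$ \cite{Oh05}.

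\begin{proof}[Proof of Corollary \ref{spectral}]
(1) For each $t$, the map $f^t$ is a uniform limit of conjugates of $\phi_H^t$. The claim follows from invariance and continuity.

(2) Write $f$ as the limit of flows $g_kR_{t\alpha_k}g_k^{-1}$. We claim that the sequence $\alpha_k$ is bounded. Otherwise, after passing to a subsequence, $t_k:=1/(2|\alpha_k|)$ tends to $0$ and $t_k\alpha_k$ tends to a vector $\beta$ with $|\beta|=1/2$. Then $g_kR_{t_k\alpha_k}g_k^{-1}\to f^0=\id$ uniformly, so
$$\gamma(R_\beta)=\lim_k\gamma(R_{t_k\alpha_k})=\lim_k\gamma(g_kR_{t_k\alpha_k}g_k^{-1})=0 .$$
But $R_\beta\neq\id$ because the action is effective, a contradiction.

We may therefore assume that $\alpha_k$ converges to some $\alpha$. For every $t$,
$$\gamma(f^t)=\lim_k\gamma(g_kR_{t\alpha_k}g_k^{-1})=\lim_k\gamma(R_{t\alpha_k})=\gamma(R_{t\alpha}),$$
and the same computation applies to $B$.
\end{proof}

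\begin{thebibliography}{BHS21}

\bibitem[AK70]{AK70} D. V. Anosov, A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem[At82]{At82} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem[Bi52]{Bi52} R. H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid horned spheres}, Ann. of Math. 56 (1952), 354--362.

\bibitem[BHS18]{BHS18} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, \emph{A $C^0$ counterexample to the Arnold conjecture}, Invent. Math. 213 (2018), 759--809.

\bibitem[BHS21]{BHS21} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, \emph{The action spectrum and $C^0$ symplectic topology}, Math. Ann. 380 (2021), 293--316.

\bibitem[BO16]{BO16} L. Buhovsky, E. Opshtein, \emph{Some quantitative results in $C^0$ symplectic geometry}, Invent. Math. 205 (2016), 1--56.

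\bibitem[BS13]{BS13} L. Buhovsky, S. Seyfaddini, \emph{Uniqueness of generating Hamiltonians for topological Hamiltonian flows}, J. Symplectic Geom. 11 (2013), 37--52.

\bibitem[FH77]{FH77} A. Fathi, M. R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque 49 (1977), 37--59.

\bibitem[JY26]{JY26} H. Jiao, H. Yuan, \emph{Hamiltonian diffeomorphisms with one or two fixed points}, arXiv:2612.09909.

\bibitem[Ka19]{Ka19} Y. Kawamoto, \emph{On $C^0$-continuity of the spectral norm for symplectically non-aspherical manifolds}, arXiv:1905.07809.

\bibitem[LS22]{LS22} F. Le Roux, S. Seyfaddini, \emph{The Anosov--Katok method and pseudo-rotations in symplectic dynamics}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem[Ma00]{Ma00} S. Matsumoto, \emph{Arnold conjecture for surface homeomorphisms}, Topology Appl. 104 (2000), 191--214.

\bibitem[MS17]{MS17} D. McDuff, D. Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

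\bibitem[Na54]{Na54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[Oh05]{Oh05} Y.-G. Oh, \emph{Spectral invariants, analysis of the Floer moduli space, and geometry of the Hamiltonian diffeomorphism group}, Duke Math. J. 130 (2005), 199--295.

\bibitem[OM07]{OM07} Y.-G. Oh, S. M\"uller, \emph{The group of Hamiltonian homeomorphisms and $C^0$-symplectic topology}, J. Symplectic Geom. 5 (2007), 167--219.

\bibitem[Pa60]{Pa60} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem[Sh22]{Sh22} E. Shelukhin, \emph{Viterbo conjecture for Zoll symmetric spaces}, Invent. Math. 230 (2022), 321--373.

\bibitem[Yo69]{Yo69} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}

\end{document}
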